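\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of Arai's uniform lower bound]
{A short proof of Arai's uniform lower bound for
Galois images of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

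\begin{abstract}
Fix a prime $p$ and a number field $K$. Arai proved that, apart from
finitely many $j$-invariants, the $p$-adic Galois image of an elliptic
curve over $K$ contains an explicit principal congruence subgroup of
$\SL_2(\Z_p)$. We give a short proof, with the same exponents for
$p\geq 7$ and smaller ones for $p=2,3,5$. The genus estimate behind the
theorem is obtained by applying the Riemann--Hurwitz formula and
Castelnuovo's inequality to one Hecke correspondence.
\end{abstract}

\maketitle


\section{Introduction}

Throughout, $p$ is a prime and $K$ is a number field with absolute Galois
group $\G_K$. The Tate module of an elliptic curve $E$ over $K$ affords a
representation
$$\rho_{E,p}:\G_K\longrightarrow \GL_2(\Z_p),$$
whose determinant is the $p$-adic cyclotomic character. We call $E$ non-CM
if its endomorphism ring over $\overline K$ is $\Z$. The subject begins
with the following result of Serre.

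\begin{theorem}[{\cite[IV-11]{Se}}]
\label{serre}
If $E$ is non-CM, then $\rho_{E,p}(\G_K)$ is open in $\GL_2(\Z_p)$.
\end{theorem}

Arai made this uniform in $E$.

\begin{theorem}[{\cite[Theorem 1.2]{Ar}}]
\label{uniform}
There is an integer $n\geq 1$, depending only on $K$ and $p$, such that
$\rho_{E,p}(\G_K)\supseteq 1+p^n\M_2(\Z_p)$ for all non-CM elliptic curves
$E$ over $K$.
\end{theorem}

He derived it from an explicit statement, \cite[Theorem 1.3]{Ar}. Our aim
is a short proof of both results. Write $S=S_0=\SL_2(\Z_p)$ and
$$S_n=\{x\in S\mid x\equiv 1 \bmod p^n\}\qquad(n\geq 1).$$
We prove the explicit statement in the following form.

\begin{theorem}
\label{explicit}
Put
$$\nu(p)=\begin{cases}
0&\text{if $p\geq 23$},\\
1&\text{if $11\leq p\leq 19$},\\
2&\text{if $p=5,7$},\\
4&\text{if $p=3$},\\
7&\text{if $p=2$}.
\end{cases}$$
For every $K$ and $p$ there is a finite set $\Sigma\subseteq K$ such that
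$$\rho_{E,p}(\G_K)\supseteq S_{\nu(p)}$$
for all elliptic curves $E$ over $K$ with $j(E)\notin\Sigma$.
\end{theorem}

The exponents in \cite{Ar} agree with $\nu(p)$ for $p\geq 7$, and are
$3,5,11$ for $p=5,3,2$. Arai's argument for optimality now applies to
$p=5$ as well.

\begin{corollary}
For $p\geq 5$, no exponent smaller than $\nu(p)$ works for all $K$.
\end{corollary}

\begin{proof}
We may assume $p\leq 19$. Then $X_0(p^{\nu(p)})$ has genus at most $1$, so
it has infinitely many points over some $K$. These give elliptic curves
with infinitely many $j$-invariants whose Galois images are triangular
modulo $p^{\nu(p)}$, and so do not contain $S_{\nu(p)-1}$.
\end{proof}

\begin{remark}
The difficulty in Theorem \ref{explicit} is to bound the level of a modular
curve of $p$-power level and genus at most $1$. That such a bound exists
goes back to Dennin \cite{De}. Arai obtains his bounds by counting
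conjugates of elliptic and unipotent elements in subgroups of
$\SL_2(\Z/p^n\Z)$, and then treating each $p\leq 19$ separately
\cite[Sections 4--7]{Ar}. The exact levels can be read off from the
computer classification of Cummins and Pauli \cite{CuPa}, so we claim no
novelty for the smaller exponents.

Theorem \ref{uniform} has been widely generalized by Cadoret and Tamagawa
\cite{CaTa}. A short proof, outlined by Rouse, is given by Clark and
Pollack \cite[Section 2]{ClPo}. It relies on Abramovich's gonality bound
\cite{Ab}, and thus on the spectral gap for congruence subgroups and the
Li--Yau inequality. For a modular curve of genus at most $1$ that bound
gives index at most $228$. This leaves open the levels $11^2$ and $13^2$,
which must be excluded for Theorem \ref{explicit}.
\end{remark}

\begin{remark}
Our proof rests on a sharper index bound, Proposition \ref{index}. That
inequality is also a consequence of Ogg's method \cite{Og}, in the general
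form of \cite[Lemmas 3.20, 3.21]{BGGP} and \cite[Section 3]{Po}: one uses
good reduction at a prime $\ell$, counts supersingular points on a twist
over $\F_{\ell^2}$, and compares with Weil's bound. This is the closest
earlier work, and it suggested our argument. We show that reduction modulo
$\ell$ and point counting can be omitted, and that two classical facts
about compact Riemann surfaces suffice. We do not know of an earlier proof
of this kind. Castelnuovo's inequality occurs in \cite{NS,Po} with a
different purpose, the comparison of gonalities over different fields.
\end{remark}

The paper is arranged as follows.

In Section 2, we prove two lemmas on $p$-adic groups and pass from Theorem
\ref{explicit} to Theorem \ref{uniform}.

In Section 3, we follow Arai in using Faltings' theorem to reduce Theorem
\ref{explicit} to a statement on modular curves of genus at most $1$
(Theorem \ref{main}).

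In Section 4, we show that such a curve has index at most $108$. The curve
underlying the Hecke correspondence $T_2$ or $T_3$ has small genus by
Castelnuovo's inequality, and it is branched over every cusp and every
elliptic point. So these points are few, and the genus formula bounds the
index.

In Section 5, we observe that the level is at most the index, and finish
the proof.

We use no result of \cite{Ar}. The only theorem we quote beyond the
classical ones used there is Castelnuovo's inequality.


\section{Deduction of Theorem \ref{uniform}}

Put
$$\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Both lemmas of this section are standard (compare \cite[IV-23]{Se}). The
first is needed in Sections 3 and 5.

\begin{lemma}
\label{closed}
A closed subgroup $U$ of $S$ contains $S_n$ in each of the following cases.
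\begin{enumerate}
\item $n\geq 0$ and $U$ contains all $S$-conjugates of $u^{p^n}$.
\item $n\geq 2$ and $US_{n+1}\supseteq S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak s\subseteq\M_2(\F_p)$ be the space of matrices of trace
zero. For $k\geq 1$, the map
$$\lambda_k:S_k\longrightarrow\mathfrak s,\qquad
1+p^kA\longmapsto A\bmod p$$
is a homomorphism with kernel $S_{k+1}$. The matrices
$A=\mat0100$, $\mat00{-1}0$, $\mat{-1}1{-1}1$ span $\mathfrak s$, and for
each of them $1+p^kA$ is $S$-conjugate to $u^{p^k}$. In particular
$\lambda_k$ is onto.

If $n\geq 1$ and $\lambda_k(U\cap S_k)=\mathfrak s$ for all $k\geq n$, then
$U\cap S_n$ is dense in $S_n$, so $U\supseteq S_n$. This proves (1) for
$n\geq 1$. For $n=0$ it gives $U\supseteq S_1$, and the conjugates of $u$
generate $S/S_1=\SL_2(\F_p)$.

In case (2), the equality $\lambda_k(U\cap S_k)=\mathfrak s$ holds for
$k=n$ by hypothesis. It passes from $k$ to $k+1$ because
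$(1+p^kA)^p\equiv 1+p^{k+1}A \bmod p^{k+2}$ for $k\geq 2$.
\end{proof}

\begin{lemma}
\label{level}
A subgroup of $\GL_2(\Z_p)$ of index at most $b$ contains
$1+p^n\M_2(\Z_p)$, where $n=2+v_p(b!)$.
\end{lemma}

\begin{proof}
The subgroup contains all $b!$-th powers, and any $y\in 1+p^n\M_2(\Z_p)$ is
the $b!$-th power of $\exp(\log(y)/b!)$.
\end{proof}

\begin{proposition}
\label{deduction}
Theorem \ref{explicit} implies Theorem \ref{uniform}.
\end{proposition}

\begin{proof}
As in \cite{ClPo}, we bound the index $i(E)$ of $\rho_{E,p}(\G_K)$ in
$\GL_2(\Z_p)$; this is enough by Lemma \ref{level}. The image of the
cyclotomic character has index at most $[K:\Q]$ in $\Z_p^\times$. Hence
$i(E)\leq [K:\Q]\,[S:S_{\nu(p)}]$ if $j(E)\notin\Sigma$.

For each of the finitely many non-CM values $j\in\Sigma$, choose a curve
$E_j$ over $K$ with that invariant. Its index $i(E_j)$ is finite by Theorem
\ref{serre}. Since $j\neq 0,1728$, any $E$ with $j(E)=j$ becomes isomorphic
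to $E_j$ over an extension of degree at most $2$. Thus $i(E)\leq 2i(E_j)$.
\end{proof}


\section{Modular curves}

For a subgroup $\Gamma$ of finite index in $\SL_2(\Z)$, let $X(\Gamma)$ be
the quotient of the extended upper half plane by $\Gamma$. Let $H$ be a
subgroup of $\SL_2(\Z/N\Z)$ containing $-1$. We write $\Gamma_H$ for its
inverse image in $\SL_2(\Z)$, and put
$$X_H=X(\Gamma_H),\qquad g_H=g(X_H),\qquad
d_H=[\SL_2(\Z/N\Z):H]=[\SL_2(\Z):\Gamma_H].$$
If $X_H$ has $e_2$ elliptic points of order $2$, $e_3$ elliptic points of
order $3$ and $e_\infty$ cusps, then by \cite[Proposition 1.40]{Sh}
\begin{equation}
\label{genus}
d_H=12(g_H-1)+3e_2+4e_3+6e_\infty .
\end{equation}
For an arbitrary subgroup $H$ we put $\pm H=\langle H,-1\rangle$.

We view number fields inside $\C$ and put $\zeta_N=e^{2\pi i/N}$. The curve
$X_H$ and the map $j:X_H\to\PP^1$ are defined over $\Q(\zeta_N)$. Indeed
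$X_H$ is the compactified coarse moduli space of elliptic curves $E$ with
an $H$-orbit of bases of $E[N]$ of Weil pairing $\zeta_N$. Changing the
bases by $w\in\GL_2(\Z/N\Z)$ conjugates $H$ and replaces $\zeta_N$ by
$\zeta_N^{\det w}$. This gives the following well-known facts.

\begin{proposition}[{\cite[IV.3]{DR}, \cite[Sections 6.1, 6.2]{Sh}}]
\label{moduli}
Let $-1\in H\subseteq\SL_2(\Z/N\Z)$.
\begin{enumerate}
\item If $H'$ is $\GL_2(\Z/N\Z)$-conjugate to $H$, then $X_{H'}$ is
isomorphic to a Galois conjugate of $X_H$. In particular $g_{H'}=g_H$.
\item Let $E$ be an elliptic curve over a number field $L\ni\zeta_N$. If
$\G_L$ acts on $E[N]$ through $H$ in some basis, then
$j(E)\in j(X_{H'}(L))$ for some $\GL_2(\Z/N\Z)$-conjugate $H'$ of $H$.
\end{enumerate}
\end{proposition}

We also need the theorems of Faltings and Dickson.

\begin{theorem}[{\cite[Satz 7]{Fa}}]
\label{faltings}
A smooth projective curve of genus at least $2$ over a number field has
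only finitely many rational points.
\end{theorem}

\begin{proposition}[{\cite[II.8.27]{Hu}}]
\label{dickson}
Let $p\geq 5$. A proper subgroup of $\PSL_2(\F_p)$ fixes a point of
$\PP^1(\F_p)$, or lies in a dihedral group of order $p\pm 1$, or is
isomorphic to one of the groups $\mathfrak A_4$, $\mathfrak S_4$,
$\mathfrak A_5$.
\end{proposition}

Here is the geometric form of the main theorem. Its proof occupies Sections
4 and~5.

\begin{theorem}
\label{main}
Let $m\geq 1$, and let $H$ be a subgroup of $\SL_2(\Z/p^m\Z)$ with
$g_{\pm H}\leq 1$. Then $H$ contains the image of $S_{\nu(p)}$.
\end{theorem}

\begin{proposition}
\label{reduction}
Theorem \ref{main} implies Theorem \ref{explicit}.
\end{proposition}

\begin{proof}
Put $N=p^8$, $b=\sharp\GL_2(\Z/N\Z)$ and $K_\infty=K(\mu_{p^\infty})$. As
$\Gal(K_\infty/K)$ is open in $\Z_p^\times$, its $b$-th powers form an open
subgroup. Their fixed field $L$ is a number field. It contains every
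subextension of $K_\infty/K$ of degree dividing $b$, and in particular it
contains $\zeta_N$. Define
$$\Sigma=K\cap\bigcup_{H'}j(X_{H'}(L)),$$
where $H'$ runs over the subgroups of $\SL_2(\Z/N\Z)$ with $-1\in H'$ and
$g_{H'}\geq 2$. This set is finite by Theorem \ref{faltings}.

Let $E$ be an elliptic curve over $K$ with $j(E)\notin\Sigma$. The group
$U=\rho_{E,p}(\G_{K_\infty})$ is a closed subgroup of $S$; let $H$ be its
image modulo $N$. The degree of $K(E[N])/K$ divides $b$, so
$K(E[N])\cap K_\infty=K(E[N])\cap L$. Hence $H$ is also the image of $\G_L$
modulo $N$. Proposition \ref{moduli} and the definition of $\Sigma$ now
force $g_{\pm H}\leq 1$.

By Theorem \ref{main} we have $US_8\supseteq S_{\nu(p)}\supseteq S_7$. Lemma
\ref{closed}(2) gives $U\supseteq S_7$, and so
$U=US_8\supseteq S_{\nu(p)}$.
\end{proof}

\begin{remark}
We used $L$ rather than $K(\zeta_N)$ because Lemma \ref{closed}(2) does not
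extend to closed subgroups of $\GL_2(\Z_p)$, although the determinant one
part of \cite[Lemma 2.2]{Ar} is stated in that generality. For $n\geq 1$,
the group
$$\{x\in 1+p^n\M_2(\Z_p)\mid \det x\equiv 1+p\,x_{12}\bmod p^{n+2}\}$$
has the same image as $S_n$ modulo $p^{n+1}$, but does not contain
$u^{p^n}$.
\end{remark}


\section{Control of cusps and elliptic points}

In this section $\ell$ is $2$ or $3$, the integer $N\geq 1$ is prime to
$\ell$, and $H$ is a subgroup of $\SL_2(\Z/N\Z)$ containing $-1$. Put
$$\Gamma=\Gamma_H,\qquad g=g_H,\qquad s=e_2+e_3+e_\infty .$$
Let $\Gamma_0(\ell)$ and $\Gamma^0(\ell)$ consist of the matrices in
$\SL_2(\Z)$ that are upper, respectively lower, triangular modulo $\ell$.
We shall estimate the genus of
$$Y=X(\Delta),\qquad \Delta=\Gamma\cap\Gamma_0(\ell),$$
from both sides.

Since $\SL_2(\Z)$ maps onto $\SL_2(\Z/N\Z)\times\SL_2(\F_\ell)$, the group
$\Gamma$ maps onto $\SL_2(\F_\ell)$. It therefore acts transitively on
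$\PP^1(\F_\ell)$, and $\Delta$ is the stabilizer of a point. As
$-1\in\Delta$, the natural map $\pi:Y\to X_H$ has degree $\ell+1$.

\begin{lemma}
\label{lower}
We have $2g(Y)-2\geq(\ell+1)(2g-2)+(\ell-1)s$.
\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula, it is enough to show that the fiber of
$\pi$ over a cusp or an elliptic point has at most two elements. Let $z$
represent such a point, with stabilizer $\Gamma_z\subseteq\Gamma$. The
fiber is $\Delta\backslash\Gamma/\Gamma_z$, so its cardinality is the
number of $\Gamma_z$-orbits on $\PP^1(\F_\ell)$.

The group $\Gamma_z$ contains an $\SL_2(\Z)$-conjugate of $\sigma$, $\tau$
or $u^N$. None of these matrices is scalar modulo $\ell$, so $\Gamma_z$
acts nontrivially on $\PP^1(\F_\ell)$. Now $\SL_2(\F_2)$ acts as
$\mathfrak S_3$ on three points, and $\SL_2(\F_3)$ acts as $\mathfrak A_4$
on four points. In both groups, every nontrivial element has at most two
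orbits.
\end{proof}

The upper bound comes from Castelnuovo's inequality, which we recall.

\begin{proposition}[{\cite[Theorem 3.11.3]{St}}]
\label{castelnuovo}
Let $C\to C_1$ and $C\to C_2$ be nonconstant maps of compact connected
Riemann surfaces, of degrees $n_1$ and $n_2$. If the function fields
$\C(C_1)$ and $\C(C_2)$ together generate $\C(C)$, then
$$g(C)\leq n_1g(C_1)+n_2g(C_2)+(n_1-1)(n_2-1).$$
\end{proposition}

\begin{lemma}
\label{upper}
We have $g(Y)\leq 2(\ell+1)g+\ell^2$.
\end{lemma}

\begin{proof}
The matrix $w=\mat\ell001$ is invertible modulo $N$. Put $H'=wHw^{-1}$; then
$g_{H'}=g$ by Proposition \ref{moduli}(1). From
$w\mat abcd w^{-1}=\mat a{\ell b}{c/\ell}d$ we get
$$w\Delta w^{-1}=\Gamma_{H'}\cap\Gamma^0(\ell).$$
This group has index $\ell+1$ in $\Gamma_{H'}$, since $\Gamma_{H'}$ is also
transitive on $\PP^1(\F_\ell)$. Hence $z\mapsto\ell z$ induces a second map
$\pi':Y\to X_{H'}$ of degree $\ell+1$.

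Let $F\subseteq\C(Y)$ be generated by $\pi^*\C(X_H)$ and
$\pi'^*\C(X_{H'})$. The modular functions of level $N\ell$ form a Galois
extension of $\C(X_H)$ with group $\Gamma/{\pm\Gamma(N\ell)}$. So $F$ is
the fixed field of a group between $\Delta$ and $\Gamma$. An element
$\gamma$ of this group fixes the function $j(\ell z)\in F$. Then
$w\gamma w^{-1}\in\SL_2(\Q)$ fixes $j(z)$, so it lies in $\SL_2(\Z)$, which
means that $\gamma\in\Gamma_0(\ell)$. Thus the group is $\Delta$, and
$F=\C(Y)$. Now apply Proposition \ref{castelnuovo} to $\pi$ and $\pi'$.
\end{proof}

\begin{proposition}
\label{index}
Let $-1\in H\subseteq\SL_2(\Z/N\Z)$. Then
$$d_H\leq\begin{cases}
48g_H+60&\text{if $2\nmid N$},\\
36g_H+60&\text{if $3\nmid N$}.
\end{cases}$$
\end{proposition}

\begin{proof}
Lemmas \ref{lower} and \ref{upper} give
$$(\ell-1)s\leq 4(\ell+1)g+2\ell^2-2-(\ell+1)(2g-2)=2(\ell+1)(g+\ell).$$
That is, $s\leq 6g+12$ for $\ell=2$ and $s\leq 4g+12$ for $\ell=3$. It
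remains to note that $d_H\leq 12(g-1)+6s$ by \eqref{genus}.
\end{proof}


\section{Proof of the main theorem}

We first bound the level by the index. The idea of detecting the level by
powers of $u$ is classical; see Wohlfahrt \cite{Wo}.

\begin{lemma}
\label{width}
Let $H$ be a subgroup of $\SL_2(\Z/p^m\Z)$, and let $q$ be the largest
power of $p$ with $q\leq d_{\pm H}$. Then $H$ contains the image of $S_n$,
where $n=v_p(2q)$.
\end{lemma}

\begin{proof}
Modulo $p^m$, the order of $u$ is a power of $p$. Each orbit of $u$ on the
$d_{\pm H}$ cosets of $\pm H$ therefore has length dividing $q$. So $u^q$
fixes every coset, and all its conjugates lie in $\pm H$. Their squares lie
in $H$. Since $u^{2q}$ and $u^{p^n}$ generate the same group modulo $p^m$,
Lemma \ref{closed}(1) applies to the inverse image of $H$ in $S$.
\end{proof}

\begin{lemma}
\label{prime}
Let $p\geq 23$ and $-1\in H\subsetneq\SL_2(\F_p)$. Then $g_H\geq 2$.
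\end{lemma}

\begin{proof}
If $H$ fixes a point of $\PP^1(\F_p)$, then $X_H$ covers $X_0(p)$. The
latter curve has index $p+1$, two cusps, $e_2=1+(\frac{-1}p)$ and
$e_3=1+(\frac{-3}p)$ \cite[Proposition 1.43]{Sh}. By \eqref{genus}, its
genus is $2$ for $p=23$, and at least $(p-13)/12>1$ for $p\geq 29$.

Otherwise $H/\{\pm1\}$ has order at most $\max(p+1,60)$ by Proposition
\ref{dickson}. Then
$$d_H\geq\min\left(\frac{p(p-1)}2,\ \frac{p(p^2-1)}{120}\right)>96,$$
and the second bound of Proposition \ref{index} gives $g_H\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $p^m$ is prime to $2$ or to $3$, so $d_{\pm H}\leq 108$ by
Proposition \ref{index}. Hence in Lemma \ref{width} we have
$$q\leq 2^6,\ 3^4,\ 5^2,\ 7^2\quad\text{for }p=2,3,5,7,
\qquad\text{and}\qquad q\leq p\quad\text{for }p\geq 11 .$$
This proves the theorem for $p\leq 19$.

For $p\geq 23$ it shows that $H$ contains the image of $S_1$. Reducing $H$
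modulo $p$ then leaves $\Gamma_{\pm H}$ unchanged, so Lemma \ref{prime}
gives $d_{\pm H}=1$. Thus $q=1$, and $H$ contains the image of $S_0$.
\end{proof}

By Propositions \ref{reduction} and \ref{deduction}, Theorems
\ref{explicit} and \ref{uniform} are now proved.

\begin{remark}
Although we do not need it, we explain how to recover Arai's genus estimate
\cite[Theorem 3.9]{Ar} in its original form. Let $f_H(x)$ be the proportion
of cosets of $H$ fixed by $x$, and let $c_H$ be the mean of $f_H$ on
$\langle u\rangle$. His theorem asserts that
$$\delta_H=1-3f_H(\sigma)-4f_H(\tau)-6c_H$$
is positive for a list of groups $H$. Since $f_H\leq f_{\pm H}$, formula
\eqref{genus} gives
$$\delta_H\geq\delta_{\pm H}=12(g_{\pm H}-1)/d_{\pm H}.$$
Parts 2--7 of the list consist of subgroups of $\SL_2(\Z/p^m\Z)$, with
$m>\nu(p)$, that do not contain the image of $S_{m-1}$. Theorem \ref{main}
covers all of these, and also part 1 (where $m=1$) for $p\geq 23$.

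The rest of part 1 concerns subgroups of split Cartan normalizers
($p\geq 11$), of nonsplit Cartan normalizers ($p\geq 13$) and of
exceptional groups ($p\geq 17$). Here the direct count of
\cite[Lemma 7.1]{Ar} is already short. These groups have order prime to
$p$, so $c_H=1/p$. The conjugacy classes of $\sigma$ and $\tau$ have at
least $p(p-1)$ elements, and $f_H(x)$ is the proportion of the class of $x$
lying in $H$. If $\pm H/\{\pm1\}$ has $i_k$ elements of order $k$, it
follows that
$$p(p-1)\,\delta_H\geq(p-1)(p-6)-(6i_2+4i_3).$$
In the three cases $6i_2+4i_3$ is at most $3p+11$, $3p+17$ and $170$
respectively, so $\delta_H>0$.
\end{remark}


\end{document}
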